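# A short proof of the existence and conditional energetic stability of solitary gravity-capillary water waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves and Wahlén proved that the energy of gravity-capillary waves on a finite-depth flow of constant vorticity attains its minimum at each small fixed momentum. They also showed that minimising sequences are compact up to translations, and that the rescaled minimisers converge to a Korteweg–de Vries or nonlinear Schrödinger soliton. We give a short proof of their full theorem. The heat semigroup replaces penalisation, and an interpolation inequality gives convergence to the soliton directly from the energy. Compactness is then deduced from this convergence, without strict sub-additivity. We also prove by an elementary inequality that the Schrödinger equation is focusing for every vorticity.

## 1 Introduction

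### 1.1 The hydrodynamic problem and its variational formulation

This paper concerns waves on a layer $\Sigma_\eta=\{0<y<1+\eta(x)\}$ of ideal fluid with constant vorticity $\omega\in\mathbb R$ and surface-tension coefficient $\beta>0$. Density, gravity and undisturbed depth are scaled to one. The state of the fluid is given by $\eta$ and the surface trace $\xi$ of a generalised velocity potential $\varphi$, which is harmonic in $\Sigma_\eta$ and satisfies $\varphi_y=0$ on the bed. The motion is Hamiltonian (Wahlén [16]) and conserves the energy and momentum
$$
\mathcal H(\eta,\xi)=\int\Big(\tfrac12\xi G(\eta)\xi+\omega\xi\eta\eta'+\tfrac{\omega^2}{6}\eta^3+\tfrac12\eta^2+\beta\big(\sqrt{1+\eta'^2}-1\big)\Big)dx,
$$
$$
\mathcal I(\eta,\xi)=\int\Big(\xi\eta'+\tfrac\omega2\eta^2\Big)dx .
$$
Here $G(\eta)\xi=(\varphi_y-\eta'\varphi_x)|_{y=1+\eta}$ is the Dirichlet–Neumann operator.

We write $\hat\eta$ for the unitary Fourier transform, $\|\cdot\|_r$ for the norm of $H^r=H^r(\mathbb R)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and $\langle k\rangle=(1+k^2)^{1/2}$. The profile $\eta$ lies in a small ball
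$$U=\{\eta\in H^2:\|\eta\|_2<M\},$$
and $\xi$ lies in $H^{1/2}_\star$, the completion of the Schwartz class in the norm $\|\xi\|_\star^2=\int\langle k\rangle^{-1}k^2|\hat\xi|^2dk$.

Solitary waves are critical points of $\mathcal H$ on a level set $\mathcal I=2\mu$. Minimising first over $\xi$, as in Buffoni [4] and Groves & Wahlén [12], leaves the functional
$$
\mathcal J_\mu(\eta)=\mathcal K(\eta)+\frac{(\mu+\mathcal G(\eta))^2}{\mathcal L(\eta)},\qquad \eta\in U\setminus\{0\}
$$
(see Section 5.3). With $K(\eta)=-\partial_xG(\eta)^{-1}\partial_x$, its ingredients are
$$
\begin{aligned}
\mathcal G(\eta)&=\tfrac\omega4\langle\eta^2,K(\eta)\eta\rangle-\tfrac\omega4\|\eta\|_0^2,\qquad\quad
\mathcal L(\eta)=\tfrac12\langle\eta,K(\eta)\eta\rangle,\\
\mathcal K(\eta)&=\int\Big(\tfrac12\eta^2+\beta\big(\sqrt{1+\eta'^2}-1\big)+\tfrac{\omega^2}6\eta^3\Big)dx-\tfrac{\omega^2}8\langle\eta^2,K(\eta)\eta^2\rangle .
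\end{aligned}
$$
Let $c_\mu$ be the infimum of $\mathcal J_\mu$ over $U\setminus\{0\}$ and $B_\mu$ the set of minimisers. The wave with profile $\eta\in B_\mu$ has speed
$$\nu_\mu(\eta)=\frac{\mu+\mathcal G(\eta)}{\mathcal L(\eta)}.$$

### 1.2 The model equations

Put $f(k)=k\coth k$. The speed $\nu(k)$ of a linear wave with wavenumber $k\ge0$ is the positive root of $1+\beta k^2-\omega\nu-\nu^2f(k)=0$. It tends to infinity with $k$, so it has a minimum $\nu_0=\nu(k_0)$, and
$$
g(k):=1+\beta k^2-\omega\nu_0-\nu_0^2f(k)\ge0,\qquad g(k_0)=0,\qquad \omega+2\nu_0f(k_0)>0 .
$$
The expansion $f(k)=1+\sum_{n\ge1}2k^2/(k^2+n^2\pi^2)$ shows that $f$, as a function of $k^2$, has negative second derivative and slope $\frac13$ at the origin. Hence $k_0$ is unique. It is zero for $\beta>\beta_c$ and positive for $\beta<\beta_c$, where
$$\beta_c=\tfrac13\nu(0)^2=\tfrac16\big(\omega^2+2-\omega\sqrt{\omega^2+4}\big).$$
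In both cases $g''(k_0)>0$, so that
$$
c(|k|-k_0)^2\le g(k)\le C(|k|-k_0)^2,\qquad k\in\mathbb R. \tag{1.1}
$$

Small solitary waves are expected to have spectrum near $\pm k_0$. Fix $\delta_0>0$, with $\delta_0<k_0/3$ if $k_0>0$. Let $\eta_1$ be the part of $\eta$ with spectrum in $S=\{k:||k|-k_0|\le\delta_0\}$, and let $\eta_2=\eta-\eta_1$. In each of the two cases we now define a rescaled profile $\phi_\eta$ and the data of a model problem.

**The case $\beta>\beta_c$ (Korteweg–de Vries).** Write $\eta_1(x)=\mu^{2/3}\phi_\eta(\mu^{1/3}x)$ and set
$$
\varepsilon=\mu^{1/3},\quad \sigma=\tfrac53,\quad d=3,\quad b=\tfrac12g''(0)=\beta-\tfrac13\nu_0^2,\quad \alpha=\frac2{\omega+2\nu_0}=\frac{2}{\sqrt{\omega^2+4}},
$$
$$
\mathcal N(\phi)=\tfrac12\gamma\int\phi^3dx,\qquad\gamma=1+\tfrac13\omega^2 .
$$

**The case $\beta<\beta_c$ (nonlinear Schrödinger).** Let $\eta_1^\pm$ be the positive- and negative-frequency parts of $\eta_1$. Write $\eta_1^+(x)=\frac12\mu\phi_\eta(\mu x)e^{ik_0x}$ and set
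$$
\varepsilon=\mu,\quad\sigma=3,\quad d=4,\quad b=\tfrac14g''(k_0),\quad\alpha=\frac4{\omega+2\nu_0f(k_0)},
$$
$$
\mathcal N(\phi)=\tfrac38A\int|\phi|^4dx,\qquad A=\tfrac12A_3+A_4 .
$$
Here, with $f_1=f(k_0)$ and $f_2=f(2k_0)$,
$$
\begin{aligned}
A_3&=-\frac{(A_3^1)^2}{3g(2k_0)}-\frac{2(A_3^2)^2}{3g(0)},\\
2A_3^1&=\omega^2+\omega\nu_0(2f_1+f_2)+\nu_0^2(f_1^2+2f_1f_2-3k_0^2),\\
2A_3^2&=\omega^2+\omega\nu_0(2f_1+1)+\nu_0^2(f_1^2+2f_1-k_0^2),\\
A_4&=-\tfrac18\beta k_0^4+\tfrac13\omega\nu_0k_0^2+\tfrac12\nu_0^2k_0^2f_1-\tfrac1{24}(\omega+2\nu_0f_1)^2(f_2+2).
\end{aligned}
$$
These are the constants of [12]. (In the arXiv text the term $\beta k_0^4/8$ is printed once with a stray factor $\omega$; compare Appendix A.2 there.) We prove in the Appendix that $A<0$.

In both cases $\mu^\sigma=\mu\varepsilon^2$, and $\mathcal N$ is homogeneous of degree $d$. The model problem is to minimise
$$\mathcal E_*(\phi)=\tfrac12b\|\phi'\|_0^2+\mathcal N(\phi)\quad\text{over}\quad\{\phi\in H^1:\|\phi\|_0^2=2\alpha\},$$
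with $\phi$ real in the first case and complex in the second. Its Euler–Lagrange equation $-b\phi''+\mathcal N'(\phi)=2\nu_*\phi$ has the solution $(\phi_*,\nu_*)$ given respectively by
$$
\begin{aligned}
\phi_{\rm KdV}(x)&=-4bB^2\gamma^{-1}\operatorname{sech}^2Bx,&\nu_{\rm KdV}&=-2bB^2,&B^3&=3\alpha\gamma^2/(32b^2),\\
\phi_{\rm NLS}(x)&=(\alpha B)^{1/2}\operatorname{sech}Bx,&\nu_{\rm NLS}&=-\tfrac12bB^2,&B&=-3\alpha A/(4b).
\end{aligned}
$$
Note that $\nu_*<0$. Put $c_*=\mathcal E_*(\phi_*)$. Testing the equation with $\phi_*$ gives
$$
2c_*+(d-2)\mathcal N(\phi_*)=4\alpha\nu_* .\tag{1.2}
$$
Let $D_*$ consist of the functions $\phi_{\rm KdV}(\cdot+y)$ in the first case and $e^{i\vartheta}\phi_{\rm NLS}(\cdot+y)$ in the second, where $y,\vartheta\in\mathbb R$.

**Lemma 1.1.** *The minimum in the model problem is $c_*<0$. Every minimising sequence has a subsequence which, after translations, converges in $H^1$ to an element of $D_*$.*

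This is a case of the following theorem of Cazenave & Lions [7] (see also Cazenave [6, Chapter 8]). For $a,b,\alpha>0$ and $2<d<6$, the functional $\frac12b\|\phi'\|_0^2-a\int|\phi|^d$ has a finite negative infimum on $\{\phi\in H^1(\mathbb R,\mathbb C):\|\phi\|_0^2=2\alpha\}$. Its minimising sequences are relatively compact up to translations, and its minimisers are the translates and phase rotations of the unique positive even solution of the Euler–Lagrange equation with this norm. The Korteweg–de Vries case reduces to this one because $\mathcal N(\phi)\ge\mathcal N(-|\phi|)$. No other result about solitary waves is used below.

### 1.3 The main results

The following theorem is due to Groves & Wahlén [12, Theorem 1.4]. Their version of part (ii) assumes that $\sup_m\|\eta_m\|_2<M$, which our proof does not require.

**Theorem 1.2.** *Let $\omega\in\mathbb R$ and $\beta>0$ with $\beta\ne\beta_c$. For each sufficiently small $M$ there is $\mu_0>0$ such that the following statements hold for $0<\mu<\mu_0$.*

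*(i) The set $B_\mu$ is not empty.*

*(ii) Every minimising sequence $\{\eta_m\}$ for $\mathcal J_\mu$ over $U\setminus\{0\}$ has a subsequence which, after translations, converges to an element of $B_\mu$ in $H^r$ for all $r\in[0,2)$.*

*(iii) If $\beta>\beta_c$, then as $\mu\downarrow0$, uniformly over $\eta\in B_\mu$,*
$$
\inf_{y}\|\phi_\eta-\phi_{\rm KdV}(\cdot+y)\|_1\to0,\qquad
\nu_\mu(\eta)=\nu_0+\frac{2\nu_{\rm KdV}}{\sqrt{\omega^2+4}}\,\mu^{2/3}+o(\mu^{2/3}).
$$

*(iv) If $\beta<\beta_c$, then as $\mu\downarrow0$, uniformly over $\eta\in B_\mu$,*
$$
\inf_{\vartheta,y}\|\phi_\eta-e^{i\vartheta}\phi_{\rm NLS}(\cdot+y)\|_1\to0,\qquad
\nu_\mu(\eta)=\nu_0+\frac{4\nu_{\rm NLS}}{\omega+2\nu_0f(k_0)}\,\mu^2+o(\mu^2).
$$

The proof in [12] develops the methods of Buffoni [4] and Buffoni *et al.* [5]. It penalises $\mathcal J_\mu$ and applies concentration-compactness, possibly infinitely often, to build a special minimising sequence. A bootstrap in the Euler–Lagrange equation then shows that $c_\mu$ is strictly sub-additive, which gives (i) and (ii). The asymptotics come last.

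Later variational treatments of related problems (Groves, Hewer & Wahlén [11], Breit & Wahlén [2]) also rest on strict sub-additivity. Groves [10] and Rowan & Wan [15] construct solitary waves more quickly by the implicit-function theorem, for irrotational flow and for deep water respectively. That method does not show that the waves minimise the energy or that minimising sequences converge.

Our proof has four steps.

1. A Neumann series writes each functional as a sum of multilinear Fourier multipliers with an elementary bound on the symbols (Section 2). This bound replaces the elliptic regularity theory, gradient formulae and pseudo-local estimates of [12].
2. The heat semigroup preserves $U$, and it decreases $\mathcal J_\mu$ at low energy until $\|\eta\|_2^2=O(\mu)$ (Section 4). This replaces the penalisation and the iterated concentration-compactness.
3. An interpolation inequality shows that every function of low energy already has the length scale of the model equation. Completing a square then gives the asymptotics for all near minimisers (Sections 3 and 5.1).
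4. A minimising sequence therefore has subcritical speed and can lose only a small fraction of its $L^2$ norm in a weak limit. At a subcritical speed, so small a remainder must tend to zero (Section 5.2). Neither sub-additivity nor negative values of $\mu$ enter.

Several ingredients are borrowed. The splitting $\eta=\eta_1+\eta_2$, the quadratic correction to $\eta_1$, the form of the test function and the use of near minimisers come from [12]. The $L^1$ norm of $\hat\eta_1$ is used in the same role in [10]. Expanding after flattening the domain follows Nicholls & Reitich [14], and the first coefficients are computed as in Craig & Sulem [8]. Interpolation inequalities with a symbol vanishing at $k_0>0$ appear in Fernández *et al.* [9], and Maehlen [13] uses interpolation to bound near minimisers of Whitham-type energies. Step 4 adapts the splitting of Brezis & Lieb [3] and the familiar principle that a Palais–Smale sequence can lose compactness only in portions of a definite size (see Benci & Cerami [1]).

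### 1.4 Conditional energetic stability

The two consequences of Theorem 1.2 drawn in [12] are proved in Section 5.3. In both, $r\in[0,2)$ is arbitrary.

**Theorem 1.3.** *The minimum of $\mathcal H$ over $\{(\eta,\xi)\in U\times H_\star^{1/2}:\mathcal I(\eta,\xi)=2\mu\}$ equals $c_\mu$ and is attained on a non-empty set $D_\mu$. Every sequence in $U\times H^{1/2}_\star$ along which $\mathcal H\to c_\mu$ and $\mathcal I\to2\mu$ has a subsequence which, after translations, converges in $H^r\times H_\star^{1/2}$ to an element of $D_\mu$.*

**Theorem 1.4.** *For each $\rho>0$ there is $\delta>0$ with the following property. If $\mathcal H$ and $\mathcal I$ are constant along $(\eta,\xi):[0,T]\to U\times H_\star^{1/2}$, and $(\eta(0),\xi(0))$ is within distance $\delta$ of $D_\mu$ in $H^r\times H_\star^{1/2}$, then $(\eta(t),\xi(t))$ is within distance $\rho$ of $D_\mu$ for all $t\in[0,T]$.*

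Throughout, $c$ and $C$ are positive constants which do not depend on $\mu$ and remain valid when $M$ is reduced. We choose first $M$ and then $\mu_0$ sufficiently small.

## 2 The functional-analytic setting

### 2.1 Series of multilinear multipliers

**Definition 2.1.** A functional $\mathcal T$ is *admissible* if $\mathcal T(\eta)=\sum_{n\ge2}\mathcal T_n(\eta,\dots,\eta)$ near the origin of $H^2$, where
$$
\mathcal T_n(h_1,\dots,h_n)=(2\pi)^{1-n/2}\int_{k_1+\dots+k_n=0}t_n(k_1,\dots,k_n)\prod_{j=1}^n\hat h_j(k_j)\,dk_2\cdots dk_n
$$
and the symbols $t_n$ are measurable and symmetric, with $|t_n|\le C^n\prod_j\langle k_j\rangle$.

The symbol $1$ corresponds to $\int h_1\cdots h_n\,dx$. We abbreviate $\mathcal T_n(\eta,\dots,\eta)$ to $\mathcal T_n(\eta)$ and put
$$\mathcal T_{\rm nl}=\mathcal T-\mathcal T_2,\qquad \dot{\mathcal T}(\eta)=d\mathcal T[\eta](\eta)=\sum_n n\mathcal T_n(\eta).$$
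Both are admissible. Define $\|h\|_W=\int\langle k\rangle|\hat h|\,dk$, so that $\|h\|_W\le\sqrt\pi\|h\|_2$. Young's convolution inequality gives
$$
|\mathcal T_n(h_1,\dots,h_n)|\le C^n\|h_1\|_1\|h_2\|_1\|h_3\|_W\cdots\|h_n\|_W. \tag{2.1}
$$
We use only finitely many admissible functionals and their linear combinations. We take $M$ so small that the bounds (2.1) for them sum geometrically on the ball of radius $2M$.

**Proposition 2.2.** *Let $\mathcal T$ be admissible.*

*(i) $\mathcal T$ is smooth on $U$ with bounded first and second derivatives. For $\eta,\zeta\in U$,*
$$|\mathcal T(\eta)|\le C\|\eta\|_1^2,\qquad|\mathcal T_{\rm nl}(\eta)|\le C\|\eta\|_2\|\eta\|_1^2,\qquad|\mathcal T(\eta)-\mathcal T(\zeta)|\le C\|\eta-\zeta\|_1 .$$

*(ii) For $\eta\in U\cap H^4$,*
$$|d\mathcal T[\eta](\eta'')|\le C\|\eta\|_2^2,\qquad|d\mathcal T_{\rm nl}[\eta](\eta'')|\le C\|\eta\|_2^3 .$$

*(iii) If $r_m\rightharpoonup0$ in $H^2$ and $r_m,\ \eta+r_m\in U$, then $d\mathcal T[\eta+r_m](r_m)-\dot{\mathcal T}(r_m)\to0$.*

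**Proof.** Part (i) follows by summing (2.1). So does part (ii), because the relation $-k_1^2=k_1(k_2+\dots+k_n)$ gives
$$\mathcal T_n(\eta'',\eta,\dots,\eta)=-(n-1)\mathcal T_n(\eta',\eta',\eta,\dots,\eta).$$

In part (iii) the series converge uniformly in $m$. It therefore suffices to show that $\mathcal T_n(\eta,r_m,h_3,\dots,h_n)\to0$ for fixed $n$, where each $h_j$ is $\eta$ or $r_m$. By (2.1), restricting all frequencies to $[-R,R]$ causes an error $O(R^{-1/2})$, uniformly in $m$. The restricted integral pairs a fixed element of $L^2(\mathbb R^{n-1})$, namely the truncation of $t_n\,\hat\eta(-k_2-\dots-k_n)$, with $\hat r_m\otimes\hat h_3\otimes\dots\otimes\hat h_n$. This tensor product is bounded in $L^2(\mathbb R^{n-1})$ and tends to zero against product functions. Hence it tends weakly to zero. $\square$

### 2.2 The variational functionals

**Lemma 2.3.** *The functionals $\mathcal G$, $\mathcal K$ and $\mathcal L$ are admissible. For $\eta\in U\setminus\{0\}$ one has $\mathcal K(\eta)\ge c\|\eta\|_1^2$ and $\mathcal L(\eta)>0$.*

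**Proof.** By definition $G(\eta)^{-1}\zeta'$ is the surface trace of the finite-energy solution $\varphi$ of the Neumann problem
$$\int_{\Sigma_\eta}\nabla\varphi\cdot\nabla w\,dx\,dy=\int\zeta'\,w|_{y=1+\eta}\,dx\qquad\text{for all }w\in H^1(\Sigma_\eta).$$
For $\eta=0$ we write $\nabla\varphi=V\zeta$. Explicitly,
$$
\widehat{V\zeta}=v(k)\hat\zeta(k),\qquad v(k)=\frac k{\sinh k}(-\cosh ky,\ i\sinh ky),\qquad\|v(k)\|_Y^2=f(k)\le\langle k\rangle,
$$
where $Y=L^2((0,1),\mathbb C^2)$. For general $\eta$ the function $u(x,y)=\varphi(x,y(1+\eta(x)))$ satisfies
$$
\int_{\Sigma_0}(I+Q)\nabla u\cdot\nabla w=\int_{\Sigma_0}V\zeta\cdot\nabla w,\qquad
Q=\begin{pmatrix}\eta&-y\eta'\\-y\eta'&\dfrac{y^2\eta'^2-\eta}{1+\eta}\end{pmatrix}.
$$
Let $\Pi$ be the orthogonal projection of $L^2(\Sigma_0)^2$ onto the closure of $\{\nabla w:w\in H^1(\Sigma_0)\}$. The last equation says that $(I+\Pi Q)\nabla u=V\zeta$. Since $\|Q\|_\infty\le CM$, we obtain
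$$
\nabla u=\sum_{l\ge0}(-\Pi Q)^lV\zeta,\qquad
\langle\tilde\zeta,K(\eta)\zeta\rangle=\int\tilde\zeta'\,u|_{y=1}\,dx=\sum_{l\ge0}\langle V\tilde\zeta,(-\Pi Q)^lV\zeta\rangle. \tag{2.2}
$$
In particular $\mathcal L(\eta)\ge\frac14\|V\eta\|_{L^2}^2>0$.

The operator $\Pi$ is a Fourier multiplier in $x$. Its symbol $\Pi(k)$ is the orthogonal projection of $Y$ onto $\{(ikw,w_y):w\in H^1(0,1)\}$. The part of $Q$ of each degree is a sum of two monomials in $(\eta,\eta')$, with matrix coefficients $a(y)$ of norm at most one.

The part of the last series in (2.2) of degree $n$ in $\eta$ is thus a sum of at most $4^n$ multilinear multipliers in $(\tilde\zeta,\zeta,\eta,\dots,\eta)$. Each has a symbol
$$\pm\big\langle v(-k_1),\,\Pi(p_1)a_1\cdots\Pi(p_l)a_l\,v(k_2)\big\rangle_Y$$
multiplied by $ik_j$ for each factor $\eta'$, where the $p_i$ are partial sums of the frequencies. Such a symbol is bounded by $\prod_j\langle k_j\rangle$.

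Now take $\zeta,\tilde\zeta\in\{\eta,\eta^2\}$, use $\langle k+k'\rangle\le2\langle k\rangle\langle k'\rangle$, and symmetrise. This shows that the nonlocal terms in $\mathcal G$, $\mathcal K$, $\mathcal L$ are admissible. The local terms are integrals of convergent power series in $(\eta,\eta')$, so they are admissible too. Finally, $\mathcal K_2(\eta)=\frac12\int(\eta^2+\beta\eta'^2)\,dx$, and Proposition 2.2(i) gives the lower bound for $\mathcal K$. $\square$

It is convenient to work with
$$\mathcal E=\mathcal K+2\nu_0\mathcal G-\nu_0^2\mathcal L,\qquad\mathcal P=\nu_0\mathcal L-\mathcal G,\qquad\lambda=\nu_\mu-\nu_0=\frac{\mu-\mathcal P}{\mathcal L}.$$
In these terms
$$
\mathcal J_\mu=2\nu_0\mu+\mathcal E+\frac{(\mu-\mathcal P)^2}{\mathcal L},\qquad
d\mathcal J_\mu=d\mathcal E-2\lambda\,d\mathcal P-\lambda^2d\mathcal L. \tag{2.3}
$$
Put $\|\eta\|_g^2=\int g|\hat\eta|^2dk$, with inner product $\langle\cdot,\cdot\rangle_g$. The quadratic parts are
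$$
\mathcal E_2(\eta)=\tfrac12\|\eta\|_g^2,\qquad\mathcal P_2(\eta)=\tfrac14\int(\omega+2\nu_0f)|\hat\eta|^2dk,\qquad\mathcal L_2(\eta)=\tfrac12\int f|\hat\eta|^2dk. \tag{2.4}
$$

**Proposition 2.4.** *The symbols $e_3$ and $e_4$ of $\mathcal E_3$ and $\mathcal E_4$ are smooth and even. If $\beta>\beta_c$, then $e_3(0,0,0)=\frac12\gamma$. If $\beta<\beta_c$, then*
$$3e_3(k_0,k_0,-2k_0)=A_3^1,\qquad3e_3(k_0,-k_0,0)=A_3^2,\qquad e_4(k_0,k_0,-k_0,-k_0)=A_4 .$$

**Proof.** Let $K_n$ be the part of $K(\eta)$ of degree $n$ in $\eta$, so that $K_0$ has symbol $f$. By density we may work with functions $\eta$, $h$ of bounded spectrum. The function $\Psi$ with $\hat\Psi=\hat h\sinh ky/\sinh k$ is harmonic in the plane. The field $(-\Psi_y,\Psi_x)$ is the gradient of the solution of the Neumann problem with $\zeta=\Psi|_{y=1+\eta}$, so $K(\eta)\zeta=(\Psi_y-\eta'\Psi_x)|_{y=1+\eta}$. Taylor expansion about $y=1$ gives
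$$
K(\eta)\big(h+\eta K_0h-\tfrac12\eta^2h''+\cdots\big)=K_0h-(\eta h')'-\tfrac12(\eta^2K_0h')'+\cdots .
$$
Comparing terms of equal degree, we find
$$
K_1h=-(\eta h')'-K_0(\eta K_0h),\qquad
K_2h=\tfrac12K_0(\eta^2h'')+\tfrac12(\eta^2K_0h)''+K_0(\eta K_0(\eta K_0h)).
$$
Hence, with $q=\frac\omega2\eta^2+\nu_0\eta K_0\eta$,
$$
\begin{aligned}
\mathcal E_3(\eta)&=\int\Big(\tfrac16\omega^2\eta^3+\tfrac12\omega\nu_0\eta^2K_0\eta+\tfrac12\nu_0^2\eta\big((K_0\eta)^2-\eta'^2\big)\Big)dx,\\
\mathcal E_4(\eta)&=\int\Big(-\tfrac18\beta\eta'^4+\omega\nu_0\eta^2\eta'^2-\tfrac12\nu_0^2\eta^2\eta''K_0\eta-\tfrac12qK_0q\Big)dx .
\end{aligned}
$$
Both symbols are smooth and even. The first is given by
$$6e_3=\omega^2+\omega\nu_0\sum_if(k_i)+\nu_0^2\sum_{i<j}\big(f(k_i)f(k_j)+k_ik_j\big),$$
which yields the stated values; when $k_0=0$ we use $\omega\nu_0+\nu_0^2=1$. The number $\frac38e_4(k_0,k_0,-k_0,-k_0)$ is the mean value of the integrand of $\mathcal E_4$ at $\eta=\cos k_0x$. This mean is
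$$-\tfrac3{64}\beta k_0^4+\tfrac18\omega\nu_0k_0^2+\tfrac3{16}\nu_0^2k_0^2f_1-\tfrac1{64}(\omega+2\nu_0f_1)^2(f_2+2)=\tfrac38A_4.\qquad\square$$

### 2.3 An interpolation inequality

By (1.1) and the Cauchy–Schwarz inequality,
$$\Big(\int|\hat\eta|\,dk\Big)^2\le\frac{2\pi}t\int\big(t^2+(|k|-k_0)^2\big)|\hat\eta|^2dk\le C\big(t\|\eta\|_0^2+t^{-1}\|\eta\|_g^2\big),\qquad t>0 .$$
Optimising in $t$ gives the first of the estimates
$$
\|\eta_1\|_W\le C\|\eta\|_0^{1/2}\|\eta\|_g^{1/2},\qquad\|\eta_1\|_2\le C\|\eta\|_0,\qquad\|\eta_2\|_1\le C\|\eta\|_g. \tag{2.5}
$$
The other two follow from the definition of $S$ and (1.1).

Let $\mathcal T$ be admissible and $\eta\in U$. Taylor's formula and (2.1) give
$$|\mathcal T_n(\eta)-\mathcal T_n(\eta_1)-n\mathcal T_n(\eta_1,\dots,\eta_1,\eta_2)|\le n^2C^n\|\eta\|_W^{n-2}\|\eta_2\|_1^2 .$$
Summing over $n\ge3$, we obtain
$$
\begin{aligned}
\mathcal T_{\rm nl}(\eta)={}&\mathcal T_3(\eta_1)+3\mathcal T_3(\eta_1,\eta_1,\eta_2)+\mathcal T_4(\eta_1)\\
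&+O\big(\|\eta\|_0^2\|\eta_1\|_W^3+\|\eta\|_0\|\eta_1\|_W^2\|\eta\|_g+\|\eta\|_2\|\eta\|_g^2\big).
\end{aligned}\tag{2.6}
$$
By (2.1) and (2.5), this implies the cruder formula
$$
\mathcal T_{\rm nl}(\eta)=\mathcal T_3(\eta_1)+O\big(\|\eta\|_0^3\|\eta\|_g+\|\eta\|_0^{3/2}\|\eta\|_g^{3/2}+\|\eta\|_2\|\eta\|_g^2\big). \tag{2.7}
$$
If $\beta<\beta_c$, then $\mathcal T_3(\eta_1)=0$, because no three points of $S$ sum to zero.

**Lemma 2.5.** *If $\mathcal T$ is admissible and $M$ is small enough, then*
$$|\mathcal T_{\rm nl}(\eta)|\le\tfrac14\|\eta\|_g^2+C\|\eta\|_0^{2\sigma},\qquad\eta\in U.$$

**Proof.** By Young's inequality the remainder in (2.7) is at most $(\frac1{16}+CM)\|\eta\|_g^2+C\|\eta\|_0^6$. This suffices for $\beta<\beta_c$. For $\beta>\beta_c$ we also use
$$|\mathcal T_3(\eta_1)|\le C\|\eta\|_0^{5/2}\|\eta\|_g^{1/2}\le\tfrac18\|\eta\|_g^2+C\|\eta\|_0^{10/3}.\qquad\square$$

The statement of this lemma does not involve $\delta_0$, so $M$ can be chosen independently of $\delta_0$.

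## 3 Expansion of the functionals

In this section $\eta\in U$ satisfies
$$
\|\eta\|_0^2=O(\mu),\qquad\|\eta\|_g^2=O(\mu\varepsilon^2). \tag{3.1}
$$
Error terms refer to the limit $\mu\downarrow0$. They are uniform once the constants in the hypotheses are fixed.

### 3.1 The quadratic terms

Put $\kappa=1$ for $\beta>\beta_c$ and $\kappa=\frac12$ for $\beta<\beta_c$. Then $b=\frac12\kappa g''(k_0)$, $\ \alpha\kappa(\omega+2\nu_0f(k_0))=2$, and
$$\|\eta_1\|_0^2=\kappa\mu\|\phi_\eta\|_0^2,\qquad\int(|k|-k_0)^2|\hat\eta_1|^2dk=\kappa\mu\varepsilon^2\|\phi_\eta'\|_0^2 .$$
In particular $\phi_\eta$ is bounded in $H^1$.

By Lemma 2.5, $\mathcal T_{\rm nl}(\eta)=O(\mu\varepsilon^2)$ for each of our admissible functionals. Moreover $|f(k)-f(k_0)|\le C\,||k|-k_0|$ and $\|\eta_2\|_0^2=O(\mu\varepsilon^2)$. It follows from (2.4) that
$$
\begin{gathered}
\mathcal P(\eta)=\frac\mu{2\alpha}\|\phi_\eta\|_0^2+O(\mu\varepsilon),\qquad\dot{\mathcal P}(\eta)=2\mathcal P(\eta)+O(\mu\varepsilon^2),\\
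\mathcal L(\eta)=\tfrac12\kappa f(k_0)\mu\|\phi_\eta\|_0^2+O(\mu\varepsilon).
\end{gathered}\tag{3.2}
$$

A small modification of $\phi_\eta$ turns $\mathcal E_2(\eta_1)$ exactly into the quadratic part of the model energy. Define $w>0$ by
$$g(k_0+l)=\tfrac12g''(k_0)\,l^2w(l)^2\quad\text{for }|l|\le\delta_0,$$
with $w(0)=1$, and put $w(l)=1$ for $|l|>\delta_0$. Both $w$ and $1/w$ are bounded, and $|w(l)-1|\le C|l|$. Define $\psi_\eta$ by $\hat\psi_\eta(l)=w(\varepsilon l)\hat\phi_\eta(l)$. Then $\psi_\eta$ is bounded in $H^1$, and
$$
\begin{gathered}
\|\psi_\eta-\phi_\eta\|_0=O(\varepsilon),\qquad\mathcal N(\psi_\eta)=\mathcal N(\phi_\eta)+O(\varepsilon),\\
\mathcal E_2(\eta)=\tfrac12b\mu\varepsilon^2\|\psi_\eta'\|_0^2+\tfrac12\|\eta_2\|_g^2 .
\end{gathered}\tag{3.3}
$$

### 3.2 The nonlinear terms

Put $H=0$ for $\beta>\beta_c$. For $\beta<\beta_c$ put
$$H=\frac{A_3^1}{g(2k_0)}\big((\eta_1^+)^2+(\eta_1^-)^2\big)+\frac{2A_3^2}{g(0)}\eta_1^+\eta_1^- .$$
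The three products in $H$ have bounded spectra, disjoint from one another and from $S$. By (2.5),
$$\|H\|_g\le C\|H\|_2\le C\|\eta_1\|_W\|\eta_1\|_0=O(\mu^{1/2}\varepsilon).$$
In both cases we write $\eta_3=\eta_2+H$.

**Lemma 3.1.** *If (3.1) holds and $\|\eta\|_2^2=O(\mu)$, then*
$$
\mathcal E(\eta)=\mu\varepsilon^2\mathcal E_*(\psi_\eta)+\tfrac12\|\eta_3\|_g^2+o(\mu\varepsilon^2), \tag{3.4}
$$
$$
\dot{\mathcal E}(\eta)-2\mathcal E(\eta)=(d-2)\mu\varepsilon^2\mathcal N(\psi_\eta)+\langle H,\eta_3\rangle_g+o(\mu\varepsilon^2). \tag{3.5}
$$

**Proof.** Consider an $n$-linear multiplier with smooth symbol whose first $n-1$ arguments are $\eta_1^\pm$ (or $\eta_1$, if $k_0=0$) and whose last argument is $h$. We *freeze* the symbol by replacing it with its value at the corresponding point $k_j=\pm k_0$, $j<n$. On the support of the integrand this changes the symbol by at most $C\sum_{j<n}||k_j|-k_0|$. By Young's convolution inequality the error is at most
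$$
C\|\eta\|_g\|\eta_1\|_W^{n-2}\|h\|_0. \tag{3.6}
$$

Suppose that $\beta>\beta_c$. Then $\|\eta_1\|_W=O(\varepsilon^2)$ and the remainder in (2.7) is $o(\mu\varepsilon^2)$. Hence $\mathcal E_{\rm nl}(\eta)$ and $\dot{\mathcal E}(\eta)-2\mathcal E(\eta)=\sum_n(n-2)\mathcal E_n(\eta)$ both equal $\mathcal E_3(\eta_1)+o(\mu\varepsilon^2)$. Freezing gives
$$\mathcal E_3(\eta_1)=\tfrac12\gamma\int\eta_1^3\,dx+O(\mu\varepsilon^3)=\mu\varepsilon^2\mathcal N(\phi_\eta)+O(\mu\varepsilon^3),$$
and both formulae follow from (3.3).

Suppose that $\beta<\beta_c$. Then $\|\eta_1\|_W=O(\varepsilon)$ and the remainder in (2.6) is $o(\mu^3)$. Only the six terms with two factors $\eta_1^+$ and two factors $\eta_1^-$ contribute to $\mathcal E_4(\eta_1)$. Proposition 2.4 and (3.6) give the following identities, each with error $O(\mu^4)$:
$$
\begin{aligned}
3\mathcal E_3(\eta_1,\eta_1,\eta_2)&\approx\int\Big(A_3^1\big((\eta_1^+)^2+(\eta_1^-)^2\big)+2A_3^2\eta_1^+\eta_1^-\Big)\eta_2\,dx\approx\langle H,\eta_2\rangle_g,\\
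\mathcal E_4(\eta_1)&\approx6A_4\int|\eta_1^+|^4dx,\\
\|H\|_g^2&\approx\Big(\frac{2(A_3^1)^2}{g(2k_0)}+\frac{4(A_3^2)^2}{g(0)}\Big)\int|\eta_1^+|^4dx=-6A_3\int|\eta_1^+|^4dx .
\end{aligned}
$$
Since $\int|\eta_1^+|^4dx=\frac1{16}\mu^3\int|\phi_\eta|^4dx$, it follows that
$$Z:=\mathcal E_4(\eta_1)-\tfrac12\|H\|_g^2=\mu^3\mathcal N(\phi_\eta)+O(\mu^4).$$
By (2.6), up to errors $o(\mu^3)$,
$$
\begin{aligned}
\tfrac12\|\eta_2\|_g^2+\mathcal E_{\rm nl}(\eta)&\approx\tfrac12\|\eta_2\|_g^2+\langle H,\eta_2\rangle_g+\mathcal E_4(\eta_1)=\tfrac12\|\eta_3\|_g^2+Z,\\
\dot{\mathcal E}(\eta)-2\mathcal E(\eta)&\approx\langle H,\eta_2\rangle_g+2\mathcal E_4(\eta_1)=\langle H,\eta_3\rangle_g+2Z .
\end{aligned}
$$
Again (3.3) completes the proof. $\square$

**Corollary 3.2.** *One has $c_\mu\le2\nu_0\mu+(c_*+o(1))\mu\varepsilon^2$. In particular $c_\mu<2\nu_0\mu$.*

**Proof.** For $t\in[\frac12,2]$, define $\eta_1$ by taking $\phi_\eta$ to be $t\phi_*$ with its spectrum truncated to $[-\delta_0/\varepsilon,\delta_0/\varepsilon]$. Put $\eta=\eta_1-H$. Then $\eta_3=0$, and the hypotheses of Lemma 3.1 hold uniformly in $t$.

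By (3.2), the continuous function $t\mapsto\mathcal P(\eta)/\mu$ equals $t^2+o(1)$. It therefore takes the value $1$ at some $t=1+o(1)$. For this choice $\psi_\eta\to\phi_*$ in $H^1$, and the result follows from (2.3) and (3.4). $\square$

## 4 Minimising sequences

The aim of this section is the following theorem.

**Theorem 4.1.** *There is a constant $C_0$ with the following property. For every minimising sequence $\{\eta_m\}$ for $\mathcal J_\mu$ over $U\setminus\{0\}$ there is another minimising sequence $\{\tilde\eta_m\}$ with*
$$\|\tilde\eta_m\|_2^2\le C_0\mu,\qquad\|\tilde\eta_m-\eta_m\|_0\to0,\qquad d\mathcal J_\mu[\tilde\eta_m]\to0\ \text{ in }(H^2)^* .$$
*Every $\eta\in B_\mu$ satisfies $\|\eta\|_2^2\le C_0\mu$.*

### 4.1 A priori estimates

**Lemma 4.2.** *Every $\eta\in U\setminus\{0\}$ with $\mathcal J_\mu(\eta)<2\nu_0\mu$ satisfies (3.1), and*
$$\mathcal P(\eta)=\mu+O(\mu\varepsilon),\qquad\|\phi_\eta\|_0^2=2\alpha+O(\varepsilon),\qquad\mathcal L(\eta)\ge c\mu,\qquad\lambda(\eta)=O(\varepsilon).$$

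**Proof.** From $\mathcal K\le\mathcal J_\mu$ we obtain $\|\eta\|_1^2\le C\mu$, and hence $\mathcal L(\eta)\le C\mu$. Now (2.3) and Lemma 2.5 give
$$0>\mathcal J_\mu(\eta)-2\nu_0\mu\ge\tfrac14\|\eta\|_g^2+\frac c\mu(\mu-\mathcal P(\eta))^2-C\mu\varepsilon^2 .$$
This proves (3.1) and the estimate for $\mathcal P$. The others follow from (3.2) and the definition of $\lambda$. $\square$

### 4.2 Smoothing by the heat semigroup

**Lemma 4.3.** *There is a constant $C_0$ such that, for each $\eta\in U\setminus\{0\}$ with $\mathcal J_\mu(\eta)<2\nu_0\mu$, some $\tilde\eta\in U\setminus\{0\}$ satisfies*
$$\|\tilde\eta\|_2^2\le C_0\mu,\qquad\mathcal J_\mu(\tilde\eta)\le\mathcal J_\mu(\eta),\qquad\|\tilde\eta-\eta\|_0\le\frac M\mu\big(\mathcal J_\mu(\eta)-c_\mu\big).$$

**Proof.** Let $\zeta\in H^4\cap U\setminus\{0\}$ satisfy $\mathcal J_\mu(\zeta)<2\nu_0\mu$. Combine (2.3), Proposition 2.2(ii) and Lemma 4.2 with the inequality $k^2g(k)\ge c\langle k\rangle^4-C$. For small $M$ and $\mu$ this gives
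$$
d\mathcal J_\mu[\zeta](\zeta'')\le-\int k^2g|\hat\zeta|^2dk+C(M+\varepsilon)\|\zeta\|_2^2\le-c\|\zeta\|_2^2+C\mu .
$$
Choose $C_0$ so that the right-hand side is at most $-\mu$ whenever $\|\zeta\|_2^2\ge C_0\mu$.

Consider $\zeta(t)=e^{t\partial_x^2}\eta$. This curve lies in $U\setminus\{0\}$, is continuous in $H^2$ for $t\ge0$, is smooth in $H^4$ for $t>0$, and tends to zero in $H^2$ as $t\to\infty$. Let $T\ge0$ be the first time at which $\|\zeta(t)\|_2^2\le C_0\mu$.

On $(0,T)$ the function $\mathcal J_\mu(\zeta(t))$ has derivative at most $-\mu$ as long as it is below $2\nu_0\mu$. It therefore stays below that level, and
$$c_\mu\le\mathcal J_\mu(\zeta(T))\le\mathcal J_\mu(\eta)-\mu T .$$
Since $\|\zeta(T)-\eta\|_0\le T\|\eta''\|_0\le TM$, we may take $\tilde\eta=\zeta(T)$. $\square$

**Proof of Theorem 4.1.** By Corollary 3.2, Lemma 4.3 applies to every minimiser and to $\eta_m$ for large $m$. It gives every assertion except the one about $d\mathcal J_\mu$.

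We have $\|\tilde\eta_m\|_2<M/2$ for small $\mu$, and $\mathcal L(\tilde\eta_m)\ge c\mu$. By Proposition 2.2(i), the second derivative of $\mathcal J_\mu$ is bounded by a constant $C_\mu$ on a ball about $\tilde\eta_m$ whose radius does not depend on $m$. Since $\mathcal J_\mu\ge c_\mu$ on this ball, Taylor's formula gives
$$t\,\|d\mathcal J_\mu[\tilde\eta_m]\|_{(H^2)^*}\le\mathcal J_\mu(\tilde\eta_m)-c_\mu+C_\mu t^2$$
for all small $t>0$. Let $m\to\infty$ and then $t\downarrow0$. $\square$

## 5 Existence theory and consequences

Call $\eta\in U\setminus\{0\}$ a *near minimiser* if
$$\|\eta\|_2^2\le C_0\mu,\qquad\mathcal J_\mu(\eta)\le c_\mu+\mu^4,\qquad|d\mathcal J_\mu[\eta](\eta)|\le\mu^4 .$$
By Theorem 4.1, every minimiser is a near minimiser, and so is $\tilde\eta_m$ for large $m$.

### 5.1 Convergence to solutions of the model equations

The next theorem contains parts (iii) and (iv) of Theorem 1.2.

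**Theorem 5.1.** *As $\mu\downarrow0$, uniformly over all near minimisers $\eta$,*
$$\operatorname{dist}_{H^1}(\phi_\eta,D_*)\to0,\qquad\lambda(\eta)=\alpha\nu_*\varepsilon^2+o(\varepsilon^2).$$

**Proof.** It suffices to show that every sequence of near minimisers with $\mu\to0$ has a subsequence along which both statements hold. We suppress the index.

Since $\mu^4=o(\mu\varepsilon^2)$, Corollary 3.2 and (2.3) give
$$\mathcal E(\eta)\le\mathcal J_\mu(\eta)-2\nu_0\mu\le(c_*+o(1))\mu\varepsilon^2<0 .$$
Thus Lemmas 4.2 and 3.1 apply. The functions $\psi_\eta$ are bounded in $H^1$ and satisfy $\|\psi_\eta\|_0^2\to2\alpha$. Normalising them to satisfy the model constraint changes them by $o(1)$ in $H^1$, so $\mathcal E_*(\psi_\eta)\ge c_*+o(1)$. Comparison with (3.4) shows that
$$\mathcal E_*(\psi_\eta)\to c_*,\qquad\|\eta_3\|_g^2=o(\mu\varepsilon^2).$$

By Lemma 1.1, a subsequence of translates of $\psi_\eta$ converges in $H^1$ to an element of $D_*$. The multipliers $1/w(\varepsilon\,\cdot)$ are uniformly bounded and tend pointwise to $1$. Hence the same translates of $\phi_\eta$ have the same limit.

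Equations (3.4), (3.5) and (1.2) now give $\dot{\mathcal E}(\eta)=(4\alpha\nu_*+o(1))\mu\varepsilon^2$. By (2.3),
$$\lambda\,\big(2\dot{\mathcal P}(\eta)+\lambda\dot{\mathcal L}(\eta)\big)=\dot{\mathcal E}(\eta)-d\mathcal J_\mu[\eta](\eta)=(4\alpha\nu_*+o(1))\mu\varepsilon^2 .$$
The bracket on the left is $4\mu+O(\mu\varepsilon)$, by (3.2), Lemma 4.2 and the bound $\dot{\mathcal L}(\eta)=O(\mu)$. The formula for $\lambda$ follows. $\square$

**Corollary 5.2.** *For each $\theta>0$ there is $R>0$ such that, for all sufficiently small $\mu$, every near minimiser has a translate $\eta$ with $\int_{|x|>R/\varepsilon}\eta^2dx\le\frac12\theta\mu$.*

**Proof.** We have $|\eta_1(x)|^2\le\mu\varepsilon|\phi_\eta(\varepsilon x)|^2$ and $\|\eta_2\|_0^2=O(\mu\varepsilon^2)$. By Theorem 5.1, the integral for a suitable translate is at most $2\mu\int_{|x|>R}\phi_*^2\,dx+o(\mu)$. $\square$

### 5.2 Minimisation

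We first show that a subcritical speed gives coercivity on functions whose squared $L^2$ norm is a small multiple of $\mu$.

**Lemma 5.3.** *There is $\theta>0$, independent of $\mu$, with the following property. Let $\ell$ be a number with $\frac12\le\ell/(\alpha\nu_*\varepsilon^2)\le2$, and put $\mathcal F=\mathcal E-2\ell\mathcal P-\ell^2\mathcal L$. Then*
$$\dot{\mathcal F}(h)\ge c\varepsilon^2\|h\|_0^2\qquad\text{for all }h\in U\text{ with }\|h\|_0^2\le\theta\mu .$$

**Proof.** Since $\ell<0$, the quadratic part of $\dot{\mathcal F}(h)$ is $\int g_\ell|\hat h|^2dk$, where
$$g_\ell(k)=g(k)+|\ell|\big(\omega+(2\nu_0+\ell)f(k)\big).$$
Using $\omega+2\nu_0f(k_0)>0$ and (1.1), we find for small $\mu$ that
$$g_\ell(k)\ge g(k)+|\ell|\big(c-C\,||k|-k_0|\big)\ge\tfrac12g(k)+c|\ell|-C\ell^2\ge\tfrac12g(k)+c_1\varepsilon^2 .$$
Lemma 2.5, applied to $\dot{\mathcal E}$, $\dot{\mathcal P}$ and $\dot{\mathcal L}$, bounds the rest of $\dot{\mathcal F}(h)$ in absolute value by $\frac12\|h\|_g^2+C_1\|h\|_0^{2\sigma}$. Because $\mu^{\sigma-1}=\varepsilon^2$, we obtain
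$$\dot{\mathcal F}(h)\ge(c_1-C_1\theta^{\sigma-1})\,\varepsilon^2\|h\|_0^2 .$$
The constants $c_1,C_1>0$ do not depend on $\mu$, so it suffices to take $\theta$ small. $\square$

**Proof of Theorem 1.2(i), (ii).** Take $\theta$ from Lemma 5.3. Fix $\mu$ so small that Corollary 5.2 applies and that $\frac12\le\lambda/(\alpha\nu_*\varepsilon^2)\le2$ for every near minimiser. Let $\{\eta_m\}$ be a minimising sequence, and let $\{\tilde\eta_m\}$ be given by Theorem 4.1.

After translating both sequences and passing to a subsequence, we may assume that
$$\int_{|x|>R/\varepsilon}\tilde\eta_m^2\,dx\le\tfrac12\theta\mu,\qquad\tilde\eta_m\rightharpoonup\eta\ \text{ in }H^2,\qquad\lambda(\tilde\eta_m)\to\ell .$$
The number $\ell$ satisfies the hypothesis of Lemma 5.3. Since $\|\tilde\eta_m\|_2\le(C_0\mu)^{1/2}<M/2$, both $\eta$ and $r_m=\tilde\eta_m-\eta$ lie in $U$. By Rellich's theorem $\tilde\eta_m\to\eta$ in $L^2(-R/\varepsilon,R/\varepsilon)$. Hence, as $m\to\infty$,
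$$\|r_m\|_0^2=\|\tilde\eta_m\|_0^2-\|\eta\|_0^2+o(1)\le\tfrac12\theta\mu+o(1).$$

By (2.3) and Theorem 4.1, $d\mathcal F[\tilde\eta_m]\to0$ in $(H^2)^*$. Lemma 5.3 and Proposition 2.2(iii) therefore give
$$c\varepsilon^2\|r_m\|_0^2\le\dot{\mathcal F}(r_m)=d\mathcal F[\tilde\eta_m](r_m)+o(1)\to0 .$$
Thus $\tilde\eta_m$ and $\eta_m$ converge to $\eta$ in $L^2$. By interpolation they converge in $H^r$ for every $r<2$.

By Proposition 2.2(i), $\mathcal G$, $\mathcal K$ and $\mathcal L$ pass to the limit. Hence $\mathcal L(\eta)\ge c\mu$, so $\eta\ne0$, and $\mathcal J_\mu(\eta)=c_\mu$. This proves (ii), and (i) follows because minimising sequences exist. $\square$

### 5.3 The constrained problem and stability

By Dirichlet's principle, $\langle\xi,G(\eta)\xi\rangle$ is the minimum of $\int_{\Sigma_0}(I+Q)\nabla u\cdot\nabla u$ over functions $u$ with trace $\xi$ on $y=1$. For $\eta\in U$ it is therefore comparable to $\int k\tanh k\,|\hat\xi|^2dk$, and hence to $\|\xi\|_\star^2$. The same characterisation gives
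$$|\langle\xi,(G(\eta)-G(\zeta))\xi\rangle|\le C\|\eta-\zeta\|_{W^{1,\infty}}\|\xi\|_\star^2,\qquad\eta,\zeta\in U .$$
By interpolation, $\mathcal H$ and $\mathcal I$ are uniformly continuous on bounded subsets of $U\times H_\star^{1/2}$ in the metric of $H^r\times H_\star^{1/2}$, for each $r\in[0,2)$.

For $\eta\in U\setminus\{0\}$ put $\xi_\eta=G(\eta)^{-1}(\nu_\mu(\eta)\eta-\frac\omega2\eta^2)'$. Then $\mathcal I(\eta,\xi_\eta)=2\nu_\mu\mathcal L-2\mathcal G=2\mu$. Completing the square in $\xi$ in $\mathcal H-\nu_\mu\mathcal I$ gives
$$
\mathcal H(\eta,\xi)=\mathcal J_\mu(\eta)+\nu_\mu(\eta)\big(\mathcal I(\eta,\xi)-2\mu\big)+\tfrac12\langle\xi-\xi_\eta,G(\eta)(\xi-\xi_\eta)\rangle. \tag{5.1}
$$

**Proof of Theorem 1.3.** Since $\mathcal I(0,\xi)=0$, identity (5.1) shows that the constrained minimum is $c_\mu$ and that $D_\mu=\{(\eta,\xi_\eta):\eta\in B_\mu\}$. This set is non-empty and bounded.

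Let $(\eta_m,\xi_m)$ be a sequence as in the theorem, and put $\mu_m=\frac12\mathcal I(\eta_m,\xi_m)$. For large $m$, identity (5.1) with $\mu_m$ in place of $\mu$ gives
$$\mathcal J_{\mu_m}(\eta_m)\le\mathcal H(\eta_m,\xi_m)<2\nu_0\mu_m .$$
By Lemma 4.2, $\mathcal L(\eta_m)\ge c\mu_m$, so $\nu_\mu(\eta_m)$ is bounded. It follows from (5.1) that $\mathcal J_\mu(\eta_m)\to c_\mu$ and $\|\xi_m-\xi_{\eta_m}\|_\star\to0$.

By Theorem 1.2(ii) we may assume that $\eta_m\to\eta\in B_\mu$ in every $H^r$ with $r<2$, and hence in $W^{1,\infty}$. The first formula in (2.2) and the trace inequality $\|u|_{y=1}\|_\star\le C\|\nabla u\|_{L^2}$ then show that $\xi_{\eta_m}\to\xi_\eta$ in $H_\star^{1/2}$. $\square$

**Proof of Theorem 1.4.** We use the argument of Cazenave & Lions [7]. If the theorem fails, there are curves $(\eta_m,\xi_m)$ and times $t_m$ such that the distance to $D_\mu$ tends to zero at time $0$ but is at least $\rho$ at time $t_m$. By uniform continuity and conservation, $\mathcal H\to c_\mu$ and $\mathcal I\to2\mu$ along $(\eta_m(t_m),\xi_m(t_m))$. Since $D_\mu$ is invariant under translations, this contradicts Theorem 1.3. $\square$

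## Appendix: The sign of $A_3+2A_4$

**Proposition A.1.** *For every $\omega\in\mathbb R$ and $0<\beta<\beta_c$, the number $A=\frac12A_3+A_4$ is negative.*

**Proof.** In this proof write $k=k_0$ and $f=f(k_0)$, and set
$$z=f^2-k^2=\frac{k^2}{\sinh^2k},\qquad p=kf'(k)=f-z,\qquad s=f+\frac\omega{\nu_0},\qquad\tau=s+f .$$
The equations $g'(k)=0$ and $g(k)=0$ read $\beta k^2=\frac12\nu_0^2p$ and $\nu_0^2s=1+\beta k^2$. They imply that
$$s>\tfrac12p>0,\qquad d_2:=\frac{g(2k)}{\nu_0^2}=f+\tfrac32p-f_2>0,\qquad d_0:=\frac{g(0)}{\nu_0^2}=f-\tfrac12p-1>0 .$$
Put
$$X_2=\frac{2A_3^1}{\nu_0^2}=s^2+f_2\tau-3k^2,\qquad X_0=\frac{2A_3^2}{\nu_0^2}=s^2+\tau-k^2 .$$
The definition of $A$ becomes
$$
T:=-\frac{24A}{\nu_0^2}=\tfrac32pk^2+(f_2+2)\tau^2-8k^2\tau+4k^2f+\frac{X_2^2}{d_2}+\frac{2X_0^2}{d_0}.
$$

We remove the denominators with the inequalities
$$\frac{X_2^2}{d_2}\ge2kX_2-k^2d_2,\qquad\frac{X_0^2}{d_0}\ge-2kX_0-k^2d_0 .$$
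Collecting terms gives
$$T\ge f_2(\tau+k)^2-8k^2\tau+2(\tau-k)^2-2ks^2+k^2(f+p-2k).$$
Since $f_2\ge2k$, the first two terms together are at least $2k(\tau-k)^2$. Let $a=f-k>0$. Then $(\tau-k)^2=(s+a)^2\ge s^2+a^2$ and $f+p-2k=2a-z$. Therefore
$$T\ge2s^2+2ka^2+2k^2a-k^2z=2s^2+2kfa-k^2z\ge\tfrac12p^2+kz-k^2z,$$
where the last step uses $s>\frac12p$ and $2fa\ge(f+k)a=z$.

Finally, $\sinh k\cosh k-k\ge\frac23k^2\sinh k$. This follows by comparing Taylor coefficients, because $4^n\ge\frac23(2n)(2n+1)$ for $n\ge1$. Hence
$$p=\frac{k(\sinh k\cosh k-k)}{\sinh^2k}\ge\tfrac23k^2\sqrt z,$$
and
$$T\ge kz\big(\tfrac29k^3-k+1\big)\ge kz\Big(1-\sqrt{\tfrac23}\Big)>0.\qquad\square$$
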